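# Kron Reduction and Effective Resistance via Row Operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a connected weighted graph in which self-loops are allowed. Dörfler and Bullo proved that its effective resistances are unchanged when interior nodes are eliminated by Kron reduction, are unchanged when the self-loops are rerouted to a grounded node, and are not increased by the self-loops. We give a short, self-contained proof of all three statements. Both network transformations are row operations on one linear system, and neither alters its right-hand side. The inequality comes from expanding one square. The proof needs no case distinction, limit, or optimization principle, and it uses no property of the reduced matrix other than symmetry. The same row operation also yields the other theorems of Dörfler and Bullo on the reduced graph.

## 1. Introduction

Let $Q$ be the loopy Laplacian of a connected, weighted, undirected graph. Three matrices can be derived from it. Eliminating a set of nodes gives the Kron-reduced matrix $Q_{\rm red}$. Turning the self-loops into edges to a new node gives the augmented Laplacian $\widehat Q$. Erasing the self-loops gives the ordinary Laplacian $L$. How do the effective resistances of these networks compare? How much must one know about the new networks in order to compare them?

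Dörfler and Bullo answered the first question in their theorem on the resistive properties of Kron reduction [4, Theorem 3.9 of the 2011 preprint, Theorem III.8 of the journal version]. Their paper contains several theorems. We take this one as the main theorem because it is the one that later work regularly invokes. The present paper concerns the second question.

### Electrical Networks and Row Operations

Regard the edge weights as branch conductances and the self-loops as conductances to the ground. A unit current entering at node $i$ and leaving at node $j$ produces potentials $V$ with

$$QV=e_i-e_j. \tag{1.1}$$

Kron reduction adds multiples of the interior equations to the boundary equations. This leaves the right-hand side alone, because no current is injected in the interior. Augmentation appends minus the sum of all equations. The new right-hand entry is zero, because the injected currents cancel. So one potential serves all of these networks, and the voltage $V_i-V_j$ is the same in each.

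### Literature Review

Elimination of interior potentials goes back to Kron [7]; see [11, 13] for modern accounts. The proof in [4] treats invertible $Q$ by the block inversion formula. For singular $Q$ it adds a multiple of the all-ones matrix and passes to a limit. The remaining two statements rest on a quoted formula for the inverse of a grounded Laplacian and on Rayleigh's monotonicity law [5].

Invariance under Kron reduction has since been treated in several ways. Devriendt [2] relates it to faces of simplices. Mémoli, Wan, and Wang [9, Appendix F] avoid the limit by working directly with pseudoinverses. Zhang et al. [15, Theorem A.14] write the resistance as a maximum, and they show that the reduced matrix is a connected Laplacian. Complex and directed networks are studied in [3] and [12].

The shortest proof we know, and the closest to ours, is the standard argument for loop-less graphs recorded by Wang [14, Lemma 2.2]. It solves the *reduced* system, extends the solution to the interior, and compares solutions modulo constants in both networks. It therefore needs to know beforehand that the reduced matrix has zero row sums and corank one.

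### Contributions

We prove the whole resistive theorem by solving the *original* system (1.1) and carrying the solution forward. Solvability of each new system is then automatic, and uniqueness is never needed. The kernel of the reduced matrix, on which the standard argument depends, drops out of the proof. So does the distinction between graphs with and without self-loops.

The individual tools are classical. Lemma 3.2 is a basic fact about generalized inverses [10], the elimination step is Kron's, and the square in (3.1) is the one behind Rayleigh's law. For the loop-less reduction statement alone, our gain over [14] is the removal of its prerequisites, and we claim no more. For the full theorem, the entire argument consists of Lemma 2.1, Lemma 3.2, and three one-line calculations.

### Paper Organization

Section 2 defines the two transformations. Subsection 3.1 proves the main theorem. Subsections 3.2 and 3.3, which are not used in that proof, derive the other theorems of [4]. Section 4 concludes.

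### Preliminaries and Notation

*Vectors and matrices:* We write $e_i$ for a coordinate vector and $\mathbf 1$ for the all-ones vector, with dimensions given by the context. Subscripts such as $x_\alpha$ and $M_{\alpha\beta}$ select subvectors and submatrices. The Moore–Penrose inverse $M^\dagger$ satisfies $MM^\dagger M=M$.

*Graphs:* Throughout, $A$ is the symmetric nonnegative adjacency matrix of a connected graph on $\{1,\dots,n\}$. Put

$$L=L(A)=\operatorname{diag}(A\mathbf 1)-A,\qquad D=\operatorname{diag}(A_{11},\dots,A_{nn}),\qquad Q=L+D.$$

The loopy Laplacian $Q$ is *loop-less* if $D=0$ and *strictly loopy* otherwise. Expanding the quadratic forms gives

$$x^TLx=\sum_{k<l}A_{kl}(x_k-x_l)^2,\qquad x^TQx=x^TLx+\sum_kA_{kk}x_k^2. \tag{1.2}$$

*Effective resistance:* For any symmetric matrix $M$, set

$$R_{ij}(M)=(e_i-e_j)^TM^\dagger(e_i-e_j).$$

We abbreviate $R_{ij}=R_{ij}(Q)$ and $\bar R_{ij}=R_{ij}(L)$.

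## 2. Problem Setup

Split the nodes into *boundary nodes* $\alpha=\{1,\dots,m\}$, where $2\le m<n$, and *interior nodes* $\beta$. For symmetric $M$ with $M_{\beta\beta}$ invertible, define

$$M_{\rm ac}=-M_{\alpha\beta}M_{\beta\beta}^{-1},\qquad M_{\rm red}=M_{\alpha\alpha}+M_{\rm ac}M_{\beta\alpha},\qquad K_M=\begin{bmatrix}I&M_{\rm ac}\end{bmatrix}.$$

The symmetric matrix $M_{\rm red}$ is the *Kron reduction* of $M$. Its definition says precisely that

$$K_MM=\begin{bmatrix}M_{\rm red}&0\end{bmatrix}. \tag{2.1}$$

The *augmentation* of a symmetric matrix $M$ is

$$\widehat M=\begin{bmatrix}M&-M\mathbf 1\\-\mathbf 1^TM&\mathbf 1^TM\mathbf 1\end{bmatrix}. \tag{2.2}$$

It is the only symmetric bordering of $M$ by one row and column that has zero row sums. Since $Q\mathbf 1=D\mathbf 1$, the matrix $\widehat Q$ is the Laplacian of the graph in which each self-loop becomes an edge to a *grounded node* $n+1$. We write $\widehat Q_{\rm red}$ for the reduction of $\widehat Q$ with the same interior set $\beta$.

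**Lemma 2.1 (Existence).** *The following hold.*

1) **Reduction:** *$Q_{\beta\beta}$ is positive definite, so $Q_{\rm red}$ and $\widehat Q_{\rm red}$ are defined.*
2) **Potentials:** *For all nodes $i,j$, the systems $QV=e_i-e_j$ and $LW=e_i-e_j$ are solvable.*

*Proof.* By (1.2) and connectivity, $x^TQx>0$ for every nonconstant $x$. A nonzero vector vanishing on $\alpha$ is nonconstant, which gives 1). Moreover, $\ker Q$ contains only constant vectors, so $e_i-e_j\in(\ker Q)^\perp=\operatorname{im}Q$. The matrix $L$ is the case $D=0$. ∎

## 3. Kron Reduction of Graphs

### 3.1. Kron Reduction and Effective Resistance

**Theorem 3.1 (Resistive Properties of Kron Reduction [4]).** *Let $Q$ be the loopy Laplacian of a connected graph.*

1) **Reduction:** *$R_{ij}(Q_{\rm red})=R_{ij}$ for all $i,j\in\alpha$.*
2) **Augmentation:** *$R_{ij}(\widehat Q)=R_{ij}$ for all $i,j\in\{1,\dots,n\}$.*
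3) **Self-loops:** *$R_{ij}\le\bar R_{ij}$ for all $i,j\in\{1,\dots,n\}$.*

*Moreover, the following diagram commutes, and its four matrices give the same resistance between any two nodes of $\alpha$:*

$$\begin{array}{ccc}Q&\xrightarrow{\ \text{augment}\ }&\widehat Q\\ {\scriptstyle\text{reduce}}\big\downarrow&&\big\downarrow{\scriptstyle\text{reduce}}\\ Q_{\rm red}&\xrightarrow{\ \text{augment}\ }&\widehat Q_{\rm red}\end{array}$$

In [4], statements 2) and 3) are given for strictly loopy $Q$, where $Q^\dagger=Q^{-1}$. We do not need that restriction. The proof uses the fact that a resistance can be read from *any* solution of the current balance.

**Lemma 3.2 (Resistance from a Potential).** *If $M$ is symmetric and $Mx=e_i-e_j$, then $R_{ij}(M)=x^TMx=x_i-x_j$.*

*Proof.* We have $R_{ij}(M)=x^TMM^\dagger Mx=x^TMx=x^T(e_i-e_j)$. ∎

*Proof of Theorem 3.1.* Take $V$ and $W$ from Lemma 2.1. By Lemma 3.2, $R_{ij}=V^TQV=V_i-V_j$ and $\bar R_{ij}=W^TLW$.

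1) Let $i,j\in\alpha$, so that $e_i-e_j$ vanishes on $\beta$. By (2.1),

$$Q_{\rm red}V_\alpha=K_QQV=K_Q(e_i-e_j)=e_i-e_j.$$

Lemma 3.2 gives $R_{ij}(Q_{\rm red})=V_i-V_j$.

2) By (2.2),

$$\widehat Q\begin{bmatrix}V\\0\end{bmatrix}=\begin{bmatrix}QV\\-\mathbf 1^TQV\end{bmatrix}=\begin{bmatrix}e_i-e_j\\0\end{bmatrix}.$$

Lemma 3.2 gives $R_{ij}(\widehat Q)=V_i-V_j$.

3) Since $V^TLW=V_i-V_j=R_{ij}$ and $Q=L+D$,

$$0\le(W-V)^TL(W-V)+V^TDV=\bar R_{ij}-2R_{ij}+R_{ij}=\bar R_{ij}-R_{ij}. \tag{3.1}$$

For the diagram, the $\alpha\times\alpha$ block of $\widehat Q_{\rm red}$ is $Q_{\rm red}$ by definition. Multiplying $\widehat Q\mathbf 1=0$ by $K_{\widehat Q}$ gives $\widehat Q_{\rm red}\mathbf 1=0$. Hence $\widehat Q_{\rm red}$ is the augmentation of $Q_{\rm red}$. Step 2), applied to $Q_{\rm red}V_\alpha=e_i-e_j$, shows that it also has resistance $V_i-V_j$. ∎

**Remark 3.3 (Equality).** We have $R_{ij}=\bar R_{ij}$ exactly when $W$ takes the same value at all nodes with a self-loop. Indeed, equality in (3.1) makes $W-V$ constant and $V$ zero at those nodes. Conversely, if $W$ is constant on them, shift it so that $DW=0$. Then $QW=e_i-e_j$, and Lemma 3.2 gives equality.

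**Remark 3.4 (Hypotheses actually used).** Steps 1) and 2) use only symmetry, invertibility of $Q_{\beta\beta}$, and solvability of (1.1). Under these hypotheses they apply unchanged to signed or complex symmetric matrices; compare [3, Theorem 3]. Solvability cannot be dropped. For a unit edge $\{1,3\}$, an isolated node $2$, and $\alpha=\{1,2\}$, one finds $R_{12}(Q)=1/4$ but $Q_{\rm red}=0$.

### 3.2. Topological, Spectral, and Algebraic Properties

The main theorem is now proved. We next show that (2.1) also gives the other theorems of [4], including the fact that $Q_{\rm red}$ is again a loopy Laplacian.

Define $B$ by $B_{ij}=-(Q_{\rm red})_{ij}$ for $i\ne j$ and $B_{ii}=(Q_{\rm red}\mathbf 1)_i$. Call a path *interior* if all its nodes other than its ends lie in $\beta$. Eigenvalues are listed in increasing order.

**Theorem 3.5 (The Reduced Graph [4]).**

1) **Closure:** *$Q_{\rm red}$ is the loopy Laplacian of a connected graph with adjacency matrix $B$. It is strictly loopy exactly when $Q$ is. Entrywise, $B\ge A_{\alpha\alpha}$ and $Q_{\rm red}\le Q_{\alpha\alpha}$.*
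2) **Topology:** *For $i\ne j$, $B_{ij}>0$ exactly when an interior path joins $i$ to $j$. Also, $B_{ii}>0$ exactly when $A_{ii}>0$ or an interior path joins $i$ to a node of $\beta$ with a self-loop. In particular, the boundary neighbors of a connected subset of $\beta$ form a clique, and they all have self-loops if that subset has one.*
3) **Spectrum:** *For $1\le r\le m$,*
$$\lambda_r(Q)\le\lambda_r(Q_{\rm red})\le\lambda_r(Q_{\alpha\alpha})\le\lambda_{r+n-m}(Q),$$
$$\lambda_r(L)+\min_kA_{kk}-\max_iB_{ii}\le\lambda_r(L(B))\le\lambda_{r+n-m}(L)+\max_kA_{kk}-\min_iB_{ii}.$$
4) **Self-loops:** *$Q_{\rm red}=L_{\rm red}+D_{\alpha\alpha}+S$, where $L_{\rm red}$ is the Kron reduction of $L$ and $S=Q_{\rm ac}D_{\beta\beta}L_{\rm ac}^T$ is symmetric and nonnegative. If $\beta$ induces a connected graph, every boundary node has an interior neighbor, and $D_{\beta\beta}\ne0$, then $Q_{\rm ac}$ and $S$ are positive.*

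The sign of $S$, obtained by induction in [4], can be read from this product form. We claim no simplification for statements 1)–3). The proof uses the usual minimum principle and a discrete form of Alessandrini's identity [1], both proved here.

**Lemma 3.6 (Signs and Differences).**

1) *Let $\Gamma=Q_{\beta\beta}^{-1}$. Then $\Gamma_{kl}>0$ if $k$ and $l$ lie in the same component of the graph induced by $\beta$, and $\Gamma_{kl}=0$ otherwise.*
2) *For symmetric $M,N$ with invertible interior blocks, $M_{\rm red}-N_{\rm red}=K_M(M-N)K_N^T$.*

*Proof.* 1) Split $y=\Gamma e_l$ into positive and negative parts, $y=y^+-y^-$. These have disjoint supports, and the off-diagonal entries of $Q_{\beta\beta}$ are nonpositive. Hence

$$(y^-)^TQ_{\beta\beta}y^-=(y^-)^TQ_{\beta\beta}y^+-(y^-)^Te_l\le0,$$

so $y^-=0$. If $y_k=0$, row $k$ of $Q_{\beta\beta}y=e_l$ forces $k\ne l$ and forces $y$ to vanish at every interior neighbor of $k$. Thus $y$ is positive on the component of $l$. It vanishes elsewhere because $Q_{\beta\beta}$ is block diagonal along the components.

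2) By (2.1) and its transpose, $K_MMK_N^T=M_{\rm red}$ and $K_MNK_N^T=N_{\rm red}$. ∎

*Proof of Theorem 3.5.* We have $Q_{\rm ac}=A_{\alpha\beta}\Gamma$ and $Q_{\rm red}=Q_{\alpha\alpha}-A_{\alpha\beta}\Gamma A_{\beta\alpha}$. Also $Q_{\rm red}\mathbf 1=K_QD\mathbf 1$ by (2.1). Therefore

$$B_{ij}=A_{ij}+\sum_{k,l\in\beta}A_{ik}\Gamma_{kl}A_{lj}\quad(i\ne j),\qquad B_{ii}=A_{ii}+\sum_{k,l\in\beta}A_{ik}\Gamma_{kl}A_{ll}.$$

Lemma 3.6 now gives 2) and the inequalities in 1). Cutting a path at its boundary nodes shows that the reduced graph is connected. Following a path from a self-loop to the first boundary node on it shows that some self-loop survives. If $D=0$, then every $B_{ii}$ is zero.

For 3), we use the Courant–Fischer theorem [6, Chapter 4]: $\lambda_r$ is the minimum, over $r$-dimensional subspaces, of the largest Rayleigh quotient on the subspace. Since $Q\succeq0$, $Q_{\rm red}=K_QQK_Q^T$, and $\|K_Q^Tx\|\ge\|x\|$, the first inequality follows. The second follows from $A_{\alpha\beta}\Gamma A_{\beta\alpha}\succeq0$. The third is Cauchy's interlacing theorem [6, Chapter 4]. The remaining bounds hold because adding a diagonal matrix shifts each eigenvalue by an amount between its smallest and largest diagonal entries.

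For 4), apply Lemma 3.6 with $M=Q$ and $N=L$ to get $Q_{\rm red}-L_{\rm red}=K_QDK_L^T=D_{\alpha\alpha}+S$. In particular, $S$ is symmetric. By the first part of that lemma, $Q_{\rm ac}$ and $L_{\rm ac}$ are nonnegative, and they are positive under the stated hypotheses. ∎

### 3.3. Uniformity and Sensitivity

**Theorem 3.7 (Uniform Networks and Interior Perturbations [4]).**

1) **Uniformity:** *For loop-less $Q$, the resistances between distinct boundary nodes share a value $r$ exactly when the off-diagonal entries of $B$ share a value $a$. For strictly loopy $Q$, the boundary resistances share a value $r$ and the resistances $R_{i,n+1}(\widehat Q)$, $i\in\alpha$, share a value $g$ exactly when $B$ has constant off-diagonal entries $a$ and constant diagonal entries $b$. With $b=0$ in the loop-less case, the values are*
$$r=\frac{2}{ma+b},\qquad g=\frac{a+b}{b(ma+b)}\quad(b>0).$$
2) **Perturbation:** *Let $c=e_k-e_l$ for distinct $k,l\in\beta$, and suppose $\tilde Q=Q+\Delta cc^T$ is again the loopy Laplacian of a connected graph. Put $z=Q_{\rm ac}c_\beta$ and $\rho=c_\beta^T\Gamma c_\beta$. Then*
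$$\tilde Q_{\rm red}=Q_{\rm red}+\frac{\Delta\,zz^T}{1+\Delta\rho},\qquad R_{ij}(\tilde Q)=R_{ij}-\frac{\Delta\,\big((e_i-e_j)^TQ^\dagger c\big)^2}{1+\Delta R_{kl}},$$
*and both denominators are positive.*

*Proof.* 1) Let $N=Q_{\rm red}$ in the loop-less case and $N=\widehat Q_{\rm red}$ otherwise. By Theorems 3.1 and 3.5, $N$ is a connected loop-less Laplacian whose resistance matrix $R(N)$ consists of the resistances in question. Let $\Pi$ be the orthogonal projector onto $\mathbf 1^\perp$. Since $N^\dagger\mathbf 1=0$, we have $\Pi R(N)\Pi=-2N^\dagger$. Hence $R(N)$ is invariant under all permutations of $\alpha$ exactly when $N$ is. This is the claimed equivalence.

In the uniform case $Q_{\rm red}=(ma+b)I-a\mathbf 1\mathbf 1^T$. It maps the potentials

$$\frac{e_i-e_j}{ma+b}\qquad\text{and}\qquad\frac{e_i+(a/b)\mathbf 1}{ma+b}\quad(b>0)$$

to $e_i-e_j$ and $e_i$, respectively. Lemma 3.2 gives $r$ from the first. It gives $g$ from the second, extended by zero at the ground.

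2) This is the Sherman–Morrison calculation, carried out on potentials. Put $U=Q^\dagger c$ and $y=\Gamma c_\beta$. Then $QU=c$ and

$$\tilde QU=(1+\Delta R_{kl})c,\qquad \tilde Q_{\beta\beta}y=(1+\Delta\rho)c_\beta.$$

The vector $U$ is nonconstant because $Q\mathbf 1\ge0$, whereas $c$ has entries of both signs. The two scalar factors equal $U^T\tilde QU/U^TQU$ and $y^T\tilde Q_{\beta\beta}y/y^TQ_{\beta\beta}y$, so they are positive.

The second equation gives $\tilde Q_{\rm ac}c_\beta=z/(1+\Delta\rho)$, and Lemma 3.6 yields the formula for $\tilde Q_{\rm red}$. Finally, let $V$ solve (1.1) and put $s=c^TV=U_i-U_j$. Then $V-\Delta sU/(1+\Delta R_{kl})$ solves $\tilde Qx=e_i-e_j$, and Lemma 3.2 yields the resistance formula. ∎

## 4. Conclusions

We proved the resistive theorem of Dörfler and Bullo by following one potential through two row operations and expanding one square. Connectivity and the signs of the weights enter the two invariance statements only through Lemma 2.1, which concerns the original network.

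Solvability is the condition to check when the weights are not positive, as for the effective impedances studied in [3, 8]. The comparison with the loop-less network is different, since (3.1) relies on positivity. It would be interesting to know which inequalities replace it for complex or directed networks.

## References

[1] G. Alessandrini, *Stable determination of conductivity by boundary measurements*, Appl. Anal., 27 (1988), pp. 153–172.

[2] K. Devriendt, *Effective resistance is more than distance: Laplacians, simplices and the Schur complement*, arXiv:2010.04521, 2020.

[3] S. Dhople, B. Johnson, F. Dörfler, and A. Hamadeh, *Synchronization of nonlinear circuits in dynamic electrical networks with general topologies*, arXiv:1310.4550, 2013.

[4] F. Dörfler and F. Bullo, *Kron reduction of graphs with applications to electrical networks*, arXiv:1102.2950, 2011; IEEE Trans. Circuits Syst. I, 60 (2013), pp. 150–163.

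[5] P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks*, Mathematical Association of America, 1984.

[6] R. A. Horn and C. R. Johnson, *Matrix Analysis*, Cambridge University Press, 1985.

[7] G. Kron, *Tensor Analysis of Networks*, Wiley, 1939.

[8] A. Muranova, *Effective impedance over ordered fields*, arXiv:1907.13239, 2019.

[9] F. Mémoli, Z. Wan, and Y. Wang, *Persistent Laplacians: properties, algorithms and implications*, arXiv:2012.02808, 2020.

[10] C. R. Rao and S. K. Mitra, *Generalized Inverse of Matrices and Its Applications*, Wiley, 1971.

[11] D. A. Spielman, *Effective resistance and Schur complements*, Spectral Graph Theory, Lecture 13, Yale University, 2018.

[12] T. Sugiyama and K. Sato, *Kron reduction and effective resistance of directed graphs*, arXiv:2202.12560, 2022.

[13] A. van der Schaft, *The flow equations of linear resistive electrical networks*, arXiv:1712.10263.

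[14] G. Wang, *Principal minors of effective-resistance matrices and local resistance radii*, arXiv:2606.18061, 2026.

[15] Y. Zhang, W. Xu, X. Zhou, S. Cao, and Q. Zhang, *CLEARMIND: Closed-form Laplacian embeddings of Arakelov-Green resistance for morphological intrinsic neuronal distances*, arXiv:2608.04460, 2026.
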